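\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\alt{\mathop{\textstyle\sum^{\pm}}\nolimits}

\begin{document}
\title{A short proof of the inverse theorem for the Gowers $U^4$-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Green, Tao and Ziegler
that a $1$-bounded function on $[N]$ with large $U^4$-norm correlates with a
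$3$-step nilsequence of bounded complexity. Beyond basic Fourier analysis, the
proof uses only the Balog--Szemer\'edi--Gowers theorem, the Pl\"unnecke--Ruzsa
inequalities, Bogolyubov's lemma and the existence of reduced lattice bases.
It needs no equidistribution theory, and it does not assume the inverse theorem
for the $U^3$-norm. The nilsequence obtained comes from a linear orbit on an
explicit nilmanifold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\noindent\textsc{Notation.}
Put $[N] := \{1,\dots,N\}$, $e(t) := e^{2\pi i t}$ and $e_p(t) := e(t/p)$. The
symbol $\E$ denotes an average, and a function is \emph{$1$-bounded} if its
modulus never exceeds $1$. Integer and fractional parts $\lfloor v\rfloor$,
$\{v\}$ of a vector are taken coordinatewise, $|v|$ is Euclidean length, and
cubes have sides parallel to the axes. In each statement, the constants implied
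by $O(\cdot)$, $\ll$, $\gg$ in the conclusion depend only on those in the
hypotheses, so that in the end all of them depend only on the parameter $\delta$
of Theorem \ref{main}.

The letter $p$ denotes a prime, always assumed large in terms of these
constants, and $\equiv$ is congruence modulo $p$. We identify $\Z_p := \Z/p\Z$
with $\{0,\dots,p-1\}$ and put $\widehat g(t) := \E_{n\in\Z_p} g(n)e_p(-tn)$. A
subset of $\Z_p^k$ is \emph{dense} if it has $\gg p^k$ elements. We abbreviate
$a_1+a_2-a_3-a_4$ to $\alt a_j$. An \emph{additive quadruple} is a solution of
$\alt x_j\equiv 0$ in $\Z_p$, and a function $\phi$ \emph{respects} it if
$\alt\phi(x_j)\equiv 0$.

\section{Introduction}

The inverse theorem for the Gowers $U^4$-norm, also known as
$\operatorname{GI}(3)$, was proved by Green, Tao and Ziegler \cite{GTZ4}. Our
purpose is to derive it, in a few pages, from results found in textbooks.

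Let us first fix the definitions. For a function $f$ on a finite abelian group
$Z$, write $\Delta_h f(n) := f(n+h)\overline{f(n)}$ and
\[
\|f\|_{U^k(Z)}^{2^k} := \E_{n,h_1,\dots,h_k\in Z}\,
\Delta_{h_1}\cdots\Delta_{h_k}f(n).
\]
Functions on $[N]$ are always extended by zero. One sets
$\|f\|_{U^k[N]} := \|f\|_{U^k(Z)}/\|1_{[N]}\|_{U^k(Z)}$, where $Z=\Z/N'\Z$ and
$N'\geq 2^kN$; the choice of $N'$ makes no difference.

\begin{definition}[Nilsequences]
Let $G$ be a connected, simply-connected nilpotent Lie group with a lattice
$\Gamma$. Let $G=G_{(1)}\supseteq G_{(2)}\supseteq G_{(3)}$ be connected
rational subgroups with $[G_{(i)},G_{(j)}]\subseteq G_{(i+j)}$, where $G_{(i)}$
is trivial for $i\geq 4$. A \emph{nilsequence of degree $3$} is a sequence
$F(g(n)\Gamma)$, where $F : G/\Gamma\to\C$ is $1$-bounded and Lipschitz, and
$g:\Z\to G$ is a sequence whose $i$-fold differences lie in $G_{(i)}$ for every
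$i \geq 1$. It has \emph{complexity $O(1)$} if the dimension of $G$, the
rationality of a Mal'cev basis and of the $G_{(i)}$, and the Lipschitz norm of
$F$, all understood as in \cite[\S2]{GTnil}, are $O(1)$.
\end{definition}

\begin{theorem}[$\operatorname{GI}(3)$]\label{main}
Let $\delta>0$, and let $f:[N]\to\C$ be $1$-bounded with
$\|f\|_{U^4[N]}\geq\delta$. Then
\[
\big|\E_{n\in[N]}f(n)\overline{F(g(n)\Gamma)}\big|\gg_\delta 1
\]
for some nilsequence $F(g(n)\Gamma)$ of degree $3$ and complexity $O_\delta(1)$.
One may moreover take $g(n)=a^n$ for some $a\in G$.
\end{theorem}

\emph{Remark.} The last sentence gives the strong form of the theorem, which is
the form used in \cite{GTprimes}. Our constants are effective, but we make no
attempt to obtain good bounds.\medskip

Nilmanifolds will not be seen again until Appendix \ref{app-nil}, because we
work with the following concrete objects instead.

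\begin{definition}[Theta sequences]
A \emph{theta sequence} is a function on $\Z$ of the form
\[
\Theta(n)=\sum_{m\in\Z^r}\psi(m-n\xi)\,e(P(m)).
\]
Here $r=O(1)$, $\xi\in\R^r$, $P$ is a real polynomial of degree at most $3$, and
$\psi:\R^r\to[0,1]$ is $O(1)$-Lipschitz and supported in a cube of side $1/2$ at
distance $O(1)$ from the origin.
\end{definition}

At most one term of the sum is nonzero, so $\Theta$ is $1$-bounded. The product
of two theta sequences is a theta sequence, as one sees by concatenating the
variables. So is a linear phase $e(\beta n)$: take $r=\xi=\psi(0)=1$ and
$P(m)=\beta m$. Theorem \ref{main} follows at once from the next two results.

\begin{theorem}\label{main-theta}
If $f:[N]\to\C$ is $1$-bounded and $\|f\|_{U^4[N]}\geq\delta$, then
$|\E_{n\in[N]}f(n)\overline{\Theta(n)}|\gg 1$ for some theta sequence $\Theta$.
\end{theorem}

\begin{proposition}\label{theta-nil}
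Every theta sequence is a nilsequence $F(a^n\Gamma)$ of degree $3$ and
complexity $O(1)$.
\end{proposition}

Several proofs of Theorem \ref{main} are known. The original one \cite{GTZ4}
applies the $U^3$ inverse theorem \cite{GTU3} to each $\Delta_hf$. It analyses
the resulting family of $2$-step nilsequences by two iterative procedures, both
resting on the equidistribution theory of \cite{GTnil}, and it ends with a
symmetry argument on Bohr sets. This method was extended to all the Gowers norms
in \cite{GTZ}. Leng \cite{Leng} removed the iterations by means of a sharper
equidistribution theorem and obtained quasipolynomial bounds, and Leng, Sah and
Sawhney \cite{LSS} did the same for the higher norms. Other proofs go through
the theory of nilspaces \cite{Sz,CS} or through Manners's classification of
approximate polynomials \cite{Man}. Mili\'cevi\'c \cite{Mil} has developed an
inverse theory for the $U^4$-norm on general abelian groups, based on algebraic
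regularity and the bilinear Bogolyubov argument, and Peluse \cite{Pel} has
shortened the proof of the finite field analogue. None of this machinery is used
below. We do borrow several ideas from these papers and their predecessors, and
we identify them in the next section.

\section{Outline of the argument}\label{outline}

We lower the order of the norm one step at a time.

\begin{proposition}[Lowering the order]\label{lower}
Let $s\in\{2,3\}$, let $f:[N]\to\C$ be $1$-bounded with
$\|f\|_{U^{s+1}[N]}\gg 1$, and let $N$ be sufficiently large. Then
$\|f\overline\Theta\|_{U^s[N]}\gg 1$ for some theta sequence $\Theta$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main-theta} given Proposition \ref{lower}]
We have $\max|f|\geq\delta$. If $N=O(1)$, then Parseval's identity on $\Z/N\Z$
gives correlation at least $\delta/N$ with a linear phase, which suffices.
Otherwise apply the proposition with $s=3$ and then with $s=2$, obtaining
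$\|f\overline{\Theta\Theta'}\|_{U^2[N]}\gg1$. Thus $f\overline{\Theta\Theta'}$
has a large Fourier coefficient, and $f$ correlates with a theta sequence
$\Theta(n)\Theta'(n)e(\beta n)$.
\end{proof}

To prove Proposition \ref{lower} we fix a prime $p$ with $16N\leq p\leq 32N$.
For $s=3$ the argument has four steps. For $s=2$ the second step is omitted.

\begin{enumerate}
\item[\emph{Step 1}] For many $(x,y)$, the function $\Delta_x\Delta_yf$ has a
large Fourier coefficient at a frequency $\phi(x,y)\in\Z_p$, and $\phi$ respects
additive quadruples in each variable.

\item[\emph{Step 2}] For fixed $x$, such a $\phi$ is essentially a sum of terms
$\alpha\lfloor\theta y/p\rfloor$. After one change of basis, each term has one
of $\alpha,\theta$ independent of $x$ and the other bracket-linear in $x$.

\item[\emph{Step 3}] Consequently, up to terms of lower order, $\phi(x,y)z/p$ is
a trilinear form in the integer vectors $\lfloor\xi x\rfloor$,
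$\lfloor\xi y\rfloor$, $\lfloor\xi z\rfloor$, for some $\xi\in\R^r$.

\item[\emph{Step 4}] This form may be replaced by a symmetric one, which comes
from a cubic polynomial $P$.
\end{enumerate}

The main saving is in \emph{Step 2}. Since we study frequencies rather than
nilsequences, our hypotheses are exact congruences. A single lemma about
lattices and some linear algebra then do the work of \cite[\S\S7--8]{GTZ4}.
There is a second saving in \emph{Steps 3} and \emph{4}, where we measure
correlation modulo functions that omit a variable. Sharp cutoffs then cost
nothing, and the asymmetric part of the form can be removed by averaging,
without determining its structure.

As for the sources of the argument, \emph{Step 1} is due to Gowers \cite{Gow}.
The route through bihomomorphisms and trilinear forms is the one taken by Gowers
and Mili\'cevi\'c \cite{GM} over finite fields, and in \cite{Mil}. Lemma
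\ref{linearise} is well known from \cite{Gow,GTU3,GTZ4}. Lemma \ref{splitting}
is a version of Leng's refined bracket polynomial lemma \cite[\S3]{Leng}, which
sharpens \cite[Proposition 5.3]{GTnil}, and the idea that such a lemma can
replace iteration is also Leng's. The flag of subspaces in \emph{Step 2} plays
the part of the Furstenberg--Weiss commutator argument in \cite{GTZ4,Leng}.
Lemma \ref{swap} is the symmetry argument of Green and Tao \cite{GTU3}, adapted
to trilinear forms as in \cite{GM}, and Lemma \ref{absorb} is an analogue of the
approximate subadditivity of analytic rank \cite{GW}. Appendix \ref{app-nil}
imitates the classical theta functions on the Heisenberg nilmanifold; a similar
group was used in degree two by Jamneshan and Tao \cite{JT}. That locally cubic
phases suffice as obstructions is not new either: see \cite{LSS5}, where this is
deduced from the inverse theorem. All the lemmas just mentioned are proved here.

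Call a function of $s\geq2$ variables \emph{split} if it is a product of
$1$-bounded functions, each of which omits at least one of the variables. The
indicator function of a product set is an example. We shall quote the following
standard facts.

\begin{enumerate}
\item[(F1)] If $g$ is a $1$-bounded function on a finite abelian group $Z$, then
$\|g\|_{U^2(Z)}^2\leq\max|\widehat g|$. If $b$ is split, then (see
\cite[Appendix B]{GTprimes})
\[
|\E_{x_1,\dots,x_s\in Z}\,g(x_1+\dots+x_s)b(x_1,\dots,x_s)|\leq\|g\|_{U^s(Z)}.
\]

\item[(F2)] (Balog--Szemer\'edi--Gowers and Pl\"unnecke--Ruzsa
\cite[Chapters 2, 6]{TV}.) If a finite subset $X$ of an abelian group contains
$\gg|X|^3$ solutions of $a_1+a_2=a_3+a_4$, then some $X'\subseteq X$ has
$|X'|\gg|X|$ and $|7X'-6X'|\ll|X|$.

\item[(F3)] (Bogolyubov \cite[Chapter 4]{TV}.) If $B\subseteq\Z_p$ is dense,
then there are integers $\theta_1,\dots,\theta_d$, with $d=O(1)$, such that
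$2B-2B$ contains every $x$ with $\max_i\|\theta_ix/p\|_{\R/\Z}\leq1/4$.

\item[(F4)] (Hermite; see \cite[\S1]{LLL}.) Every lattice $\Lambda\subseteq\R^d$
has a basis $v_1,\dots,v_d$ with $\prod_i|v_i|\leq C_d\det\Lambda$. We call such
a basis \emph{reduced}. By Cramer's rule and Hadamard's inequality, the dual
basis $v_1^*,\dots,v_d^*$ satisfies $|v_i||v_i^*|\leq C_d$.
\end{enumerate}

\section{Bracket-linear functions}

\begin{definition}[Bracket-linear functions]
For $\theta\in\Z^d$ let $\Lambda_\theta$ be the lattice
$\Z^d+\Z\theta/p\subseteq\R^d$. A function $\phi:\Z_p\to\Z_p$ is
\emph{bracket-linear} if $\phi(x)=c+\lambda(\{\theta x/p\})$ for some $d=O(1)$,
$\theta\in\Z^d$, $c\in\Z_p$ and some homomorphism
$\lambda:\Lambda_\theta\to\Z_p$.
\end{definition}

Choose $\gamma\in\Z$ and $\alpha\in\Z^d$ such that
$\lambda(\theta/p)\equiv\gamma$ and $\lambda(m)\equiv-\alpha\cdot m$ for
$m\in\Z^d$. Then
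\begin{equation}\label{bracket}
\phi(x)\equiv c+\gamma x+\alpha\cdot\lfloor\theta x/p\rfloor .
\end{equation}
We call $\alpha$ the \emph{outer} and $\theta$ the \emph{inner} coefficients.
Since $\Lambda_{(\theta,\theta')}\subseteq\Lambda_\theta\times\Lambda_{\theta'}$,
a sum or difference $\phi\pm\phi'$ of bracket-linear functions is
bracket-linear, with coefficients $(\alpha,\pm\alpha')$ and $(\theta,\theta')$.

We need two facts about these functions. The first says how they arise. Its
proof is standard and is given in Appendix \ref{app-hom}.

\begin{lemma}[Approximate homomorphisms]\label{linearise}
Let $g_1,\dots,g_4$ be $\Z_p$-valued functions on subsets of $\Z_p$, and let $H$
be contained in the domain of $g_1$. Suppose that
$g_1(x_1)+\dots+g_4(x_4)\equiv0$ for $\gg p^3$ additive quadruples with
$x_1\in H$. Then there is a dense set $H'\subseteq H$ on which $g_1$ respects
all additive quadruples and agrees with a bracket-linear function.
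\end{lemma}

The second says that they can be constant only for linear-algebraic reasons.

\begin{lemma}[Constant bracket-linear functions]\label{splitting}
Suppose that the bracket-linear function \eqref{bracket} is constant on a dense
set. Then there is a subspace $W\leq\Q^d$, belonging to a list of $O(1)$
subspaces that does not depend on $p$ or $\phi$, such that
\[
w\cdot\alpha\equiv0\ \text{ for all } w\in W\cap\Z^d,\qquad
w\cdot\theta\equiv0\ \text{ for all } w\in W^\perp\cap\Z^d.
\]
\end{lemma}

\begin{proof}
The map $x\mapsto\{\theta x/p\}$ from $\Z_p$ onto $\Lambda_\theta\cap[0,1)^d$ is
either bijective or constant. Hence $\lambda$ is constant on a set $S$ making up
a proportion $\eta\gg1$ of $\Lambda_\theta\cap[0,1)^d$. Put
$J:=\lceil3^d/\eta\rceil$, and call $v\in\Lambda_\theta$ \emph{short} if
$|v|\leq1/J$ and \emph{long} otherwise. If $v$ is short, then the $J+1$ sets
$S+jv$, $0\leq j\leq J$, lie in $\Lambda_\theta\cap[-1,2)^d$, which has at most
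$J|S|$ points. Two of them must meet, so $j\lambda(v)\equiv0$ for some
$1\leq j\leq J<p$. Thus $\lambda$ vanishes on all short vectors.

Take a reduced basis $v_1,\dots,v_d$ of $\Lambda_\theta$. Each $v_i^*$ has
integer inner product with all of $\Lambda_\theta$, which means that
$v_i^*\in\Z^d$ and $v_i^*\cdot\theta\equiv0$. If $v_i$ is long then also
$|v_i^*|\leq C_dJ$. Define $W$ by letting $W^\perp$ be the span of the $v_i^*$
with $v_i$ long; there are $O(1)$ possibilities for it. These vectors generate a
subgroup of $W^\perp\cap\Z^d$ whose index is $O(1)$, and so prime to $p$. This
gives the second assertion. Any $w\in W\cap\Z^d$ equals
$\sum_i(w\cdot v_i^*)v_i$, an integer combination of short vectors. So
$\lambda(w)\equiv0$, which is the first assertion.
\end{proof}

\section{Step 1: The frequencies of the derivatives}

\begin{lemma}[Gowers]\label{gowers}
Let $g:\Z_p\to\C$ be $1$-bounded, and suppose that
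$|\widehat{\Delta_xg}(\phi(x))|\gg1$ for all $x$ in a dense set $H$. Then there
is a dense subset of $H$ on which $\phi$ respects all additive quadruples and
agrees with a bracket-linear function.
\end{lemma}

\begin{proof}
Put $\omega_k(x):=1_H(x)e_p(-k\phi(x))$. Expanding the square and using (F1), we
have
\[
1\ll\E_x1_H(x)|\widehat{\Delta_xg}(\phi(x))|^2
=\E_k\E_{x,n}\,\omega_k(x)\Delta_kg(n+x)\overline{\Delta_kg(n)}
\leq\E_k\|\omega_k\|_{U^2}.
\]
So $\E_k\|\omega_k\|_{U^2}^4\gg1$. This average is $p^{-3}$ times the number of
additive quadruples in $H$ that $\phi$ respects, and Lemma \ref{linearise}
applies.
\end{proof}

A function $\phi:A\to\Z_p$ on a set $A\subseteq\Z_p^2$ is a
\emph{bihomomorphism} if each of the functions $\phi(x,\cdot)$ and
$\phi(\cdot,y)$ respects all additive quadruples in its domain.

\begin{corollary}[\emph{Step 1}]\label{step1}
Let $g:\Z_p\to\C$ be $1$-bounded.
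\begin{enumerate}
\item[(i)] If $\|g\|_{U^3}\gg1$, then there is a bracket-linear $\phi$ with
$|\widehat{\Delta_xg}(\phi(x))|\gg1$ for a dense set of $x$.
\item[(ii)] If $\|g\|_{U^4}\gg1$, then there is a bihomomorphism $\phi$ on a
dense set $A\subseteq\Z_p^2$ with
$|\widehat{\Delta_x\Delta_yg}(\phi(x,y))|\gg1$ for all $(x,y)\in A$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\|g\|_{U^3}^8=\E_x\|\Delta_xg\|_{U^2}^4$ and
$\|g\|_{U^4}^{16}=\E_{x,y}\|\Delta_x\Delta_yg\|_{U^2}^4$. In either case (F1)
supplies a function $\phi$ with the stated Fourier property on a dense set. For
(i), apply Lemma \ref{gowers}. For (ii), apply that lemma to $\Delta_xg$ and
$\phi(x,\cdot)$ for each $x$ whose fibre is dense, and discard the other fibres.
Then do the same with $x$ and $y$ interchanged.
\end{proof}

\section{Step 2: The structure of bihomomorphisms}

By a \emph{lift} we mean a map $x\mapsto\tilde x:=\lfloor\xi x\rfloor$ from $\Z$
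to $\Z^r$, where $r=O(1)$, $\xi\in\R^r$ and $\xi_1=1$. The first coordinate of
$\tilde x$ is thus $x$ itself. By \eqref{bracket}, any $O(1)$ bracket-linear
functions can be written as $a(\tilde x)\bmod p$, with affine maps $a:\Z^r\to\Z$
and a common lift. Such representations survive when further coordinates are
adjoined to $\xi$.

\begin{proposition}[\emph{Step 2}]\label{step2}
Let $\phi$ be a bihomomorphism on a dense set $A\subseteq\Z_p^2$. Then there are
a lift, integers $c_x$, and affine maps $a_0,\dots,a_d,t_1,\dots,t_d:\Z^r\to\Z$
with $d=O(1)$, such that
\begin{equation}\label{structure}
\phi(x,y)\equiv c_x+a_0(\tilde x)y
+\sum_{i=1}^d a_i(\tilde x)\lfloor t_i(\tilde x)y/p\rfloor
\end{equation}
on a dense subset of $A$. For each $i\geq1$, at least one of $a_i$ and $t_i$ is
constant.
\end{proposition}

\begin{proof}
We shall shrink $A$ a bounded number of times, always keeping it in the form
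$\bigcup_{x\in H}\{x\}\times A_x$ with $H$ and all the $A_x$ dense. A set of $M$
residues contains at least $M^4/p$ additive quadruples, by Cauchy--Schwarz.
Applying this to the sets $\{x:(x,y)\in A\}$ and summing over $y$, we see that
at every stage there are $\gg p^3$ additive quadruples in $H$ for which
$A_{x_1}\cap\dots\cap A_{x_4}$ is dense. We call these quadruples \emph{good}.

\smallskip
\emph{Relations between the coefficients.}
By Lemma \ref{linearise}, applied to each $\phi(x,\cdot)$, we may assume that
\begin{equation}\label{rows}
\phi(x,y)\equiv c_x+\gamma_xy+\alpha_x\cdot\lfloor\theta_xy/p\rfloor
\qquad\text{on } A,
\end{equation}
the right-hand side being bracket-linear in $y$. Padding with zeros, we may take
$\alpha_x,\theta_x\in\Z^d$ with $d$ independent of $x$. For a good quadruple,
the signed sum $\alt$ of the four right-hand sides is a bracket-linear function
of $y$ that vanishes on a dense set. Lemma \ref{splitting} and the pigeonhole
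principle therefore give one subspace $W\leq(\Q^d)^4$ and a set $\mathcal Q$ of
$\gg p^3$ additive quadruples on which, for all integer vectors
$w=(w_1,w_2,w_3,w_4)$,
\begin{equation}\label{relations}
\alt w_j\cdot\alpha_{x_j}\equiv0\ \text{ if } w\in W,\qquad
{\textstyle\sum}\, w_j\cdot\theta_{x_j}\equiv0\ \text{ if } w\in W^\perp .
\end{equation}

Keep $\mathcal Q$ fixed, and shrink $H$ to the dense set of those $x$ that are
the first entry of $\gg p^2$ members of $\mathcal Q$. For any dense
$H'\subseteq H$, there are then $\gg p^3$ members of $\mathcal Q$ with
$x_1\in H'$. So a relation $g_1(x_1)+\dots+g_4(x_4)\equiv0$ that holds on
$\mathcal Q$ has the following consequences.
\begin{enumerate}
\item[(a)] $g_1$ is bracket-linear on a dense subset of $H'$, by Lemma
\ref{linearise}.
\item[(b)] If one of $g_2,g_3,g_4$ is zero, then $g_1$ is constant on a dense
subset of $H'$. To see this, fix the most popular pair of arguments of the other
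two.
\item[(c)] If all of $g_2,g_3,g_4$ are zero, then $g_1$ vanishes on $H'$.
\end{enumerate}

\smallskip
\emph{A flag of subspaces.}
Define subspaces $U_1\leq U_2\leq U_4$ of $\Q^d$ by
\[
U_k:=\{w_1:\ w\in W,\ w_j=0\text{ for } j>k\}.
\]
Their orthogonal complements are
\[
U_k^\perp=\{w_1:\ w\in W^\perp,\ w_j=0\text{ for } 1<j\leq k\}.
\]
Indeed, if $E_k:=\{w:w_j=0\text{ for }j>k\}$, then $u\in U_k^\perp$ precisely
when $(u,0,0,0)$ lies in $(W\cap E_k)^\perp=W^\perp+E_k^\perp$.

The space $\Q^d$ is the orthogonal sum of the four subspaces in the table below.
Choose an orthogonal basis $u_1,\dots,u_d$ of $\Q^d$ with each $u_i$ in one of
them. Scale it so that each membership $u_i\in U_k$ or $u_i\in U_k^\perp$ is
witnessed by an integer vector $w$. These choices depend only on $W$, so the
$u_i$ are integer vectors of length $O(1)$. Now insert the witnesses in
\eqref{relations} and apply (a), (b) and (c), at most $2d$ times in all. We are
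left with a dense set $H$ on which the following holds modulo $p$.
\[
\begin{array}{l|l|l}
u_i\text{ lies in} & u_i\cdot\alpha_x\text{ is} & u_i\cdot\theta_x\text{ is}\\ \hline
U_1 & \text{zero} & \text{unrestricted}\\
U_2\cap U_1^\perp & \text{constant} & \text{bracket-linear}\\
U_4\cap U_2^\perp & \text{bracket-linear} & \text{constant}\\
U_4^\perp & \text{unrestricted} & \text{zero}
\end{array}
\]

We rewrite \eqref{rows} in this basis. The integers $|u_i|^2$ are invertible
modulo $p$, and
\[
\alpha_x\cdot\lfloor\theta_xy/p\rfloor\equiv
\sum_{i=1}^d|u_i|^{-2}(u_i\cdot\alpha_x)\,\big(u_i\cdot\lfloor\theta_xy/p\rfloor\big).
\]
The last factor differs from $\lfloor(u_i\cdot\theta_x)y/p\rfloor$ by an integer
of size $O(1)$. After shrinking each $A_x$ these integers do not depend on $y$,
and their contribution can be absorbed into $c_x$. Next, altering an inner
coefficient by a multiple of $p$ merely alters $\gamma_x$. We may therefore drop
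the terms from the first and last rows of the table. In the remaining terms we
replace each coefficient by a constant, or by an affine function of a suitable
lift. After renumbering, this gives
\begin{equation}\label{almost}
\phi(x,y)\equiv c_x+\gamma_xy
+\sum_{i=1}^{d}a_i(\tilde x)\lfloor t_i(\tilde x)y/p\rfloor\qquad\text{on }A,
\end{equation}
with $a_i$ and $t_i$ as required.

\smallskip
\emph{The coefficient of $y$.}
Shrink $H$ so that $x/p$ and each coordinate of $\{\xi x\}$ is confined to one
of the intervals $[0,\frac12)$, $[\frac12,1)$. Then every additive quadruple in
$H$ satisfies $\alt x_j=0$ in $\Z$, and hence
$\alt\tilde x_j=-\alt\{\xi x_j\}=0$, this being an integer vector in
$(-1,1)^r$. Take a good quadruple and $y\in A_{x_1}\cap\dots\cap A_{x_4}$, and
apply $\alt$ to \eqref{almost}. The left-hand side gives $0$, as does each term
with $t_i$ constant. A term with $a_i$ constant gives $0$ or $\pm a_i$. Thus
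$(\alt\gamma_{x_j})y$ takes at most $3^d$ values modulo $p$ as $y$ runs over a
dense set. Since $p$ is a large prime, this forces $\alt\gamma_{x_j}\equiv0$. By
Lemma \ref{linearise}, $\gamma_x$ is bracket-linear on a dense subset of $H$,
and enlarging the lift gives \eqref{structure}.
\end{proof}

\section{Step 3: Passing to a multilinear form}

Given a lift, let $\pi:\Z^r\to\Z$ be the first coordinate. A \emph{tube} is a
set
\[
K=\{m\in\Z^r:\ |\pi(m)|\leq Cp,\ |m-\pi(m)\xi|\leq C\}
\]
with $C=O(1)$. A tube has $O(p)$ elements. Sums, differences and bounded dilates
of tubes are contained in tubes, and so is $\{\tilde x:|x|\leq2p\}$.

\begin{definition}[Bias]
A $1$-bounded function $\Phi$ on $(\Z^r)^s$ is \emph{biased} if there are a tube
$K$ and a split function $b$ supported on $K^s$ such that
$|\sum_{\mathbf x}\Phi(\mathbf x)b(\mathbf x)|\gg p^s$.
\end{definition}

\begin{proposition}[\emph{Step 3}]\label{step3}
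Let $f$ and $s$ be as in Proposition \ref{lower}. Then there are a lift and an
$s$-linear form $T:(\R^r)^s\to\R$ such that
$f(\pi(x_1+\dots+x_s))\,e(-T(x_1,\dots,x_s))$ is biased.
\end{proposition}

\begin{proof}
Put $g(n):=\sum_{j\in\Z}f(n+jp)$, so that $\|g\|_{U^{s+1}(\Z_p)}\gg1$. Suppose
first that $s=3$. Take $\phi$ and $A$ from Corollary \ref{step1}(ii), and shrink
$A$ so that \eqref{structure} holds. For $x,y\in\{0,\dots,p-1\}$ we have
\[
p\,\widehat{\Delta_x\Delta_yg}(t)
=\sum_{|z|\leq2p}f(x+y+z)\overline{g(x+z)g(y+z)}g(z)e_p(-tz).
\]
Set $t=\phi(x,y)$, multiply by a suitable phase depending on $(x,y)$, and sum
over $A$. This gives a split function $b$, supported on $A\times[-2p,2p]$, with
\begin{equation}\label{corr}
\Big|\sum_{x,y,z}f(x+y+z)\,b(x,y,z)\,e(-\phi(x,y)z/p)\Big|\gg p^3.
\end{equation}

Adjoin to $\xi$ the number $t_i/p$ whenever $t_i$ is constant, and $a_i/p$
whenever $a_i$ is constant. Now substitute \eqref{structure} in $\phi(x,y)z/p$.
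The term $c_xz/p$ omits $y$ and can be absorbed into $b$. The term
$a_0(\tilde x)yz/p$, and each term with $t_i$ constant, is affine in $\tilde x$
and linear in each of $\tilde y$ and $\tilde z$. Each remaining term is
$\lfloor Y\rfloor Z$, where $Y=t_i(\tilde x)y/p$ and $Z=a_iz/p$ with $a_i$
constant, and
\[
\lfloor Y\rfloor Z=Y\{Z\}-\{Y\}\{Z\}\pmod 1.
\]
Here $\{Z\}=a_iz/p-\lfloor a_iz/p\rfloor$ is a linear form in $\tilde z$, so
$Y\{Z\}$ is again affine in $\tilde x$ and linear in each of $\tilde y$ and
$\tilde z$. Moreover
\[
e(\{Y\}\{Z\})=\sum_{k\geq0}\frac{(2\pi i)^k}{k!}\{Y\}^k\{Z\}^k
\]
is a combination of split functions whose coefficients have absolute sum $O(1)$.
By the triangle inequality, the $O(1)$ factors of this kind may be removed from
\eqref{corr} at the cost of changing $b$. Finally, the constant terms of the
affine maps contribute phases that omit $x$, and these too go into $b$.

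Thus \eqref{corr} holds with $\phi(x,y)z/p$ replaced by
$T(\tilde x,\tilde y,\tilde z)$ for a trilinear form $T$. Transfer $b$ to
$(\Z^r)^3$ by means of the lift, which is injective, and extend it by zero. It
remains split, and the proposition follows for $s=3$.

For $s=2$, Corollary \ref{step1}(i) leads in the same way to the analogue of
\eqref{corr} in two variables $x,z$. The phase is now $a(\tilde x)z/p$ with $a$
affine, and only the constant term of $a$ needs to be absorbed.
\end{proof}

\section{Step 4: Symmetrising the form}

Call an $s$-linear form $M:(\R^r)^s\to\R$ \emph{negligible} if $e(M)$ is biased.
The zero form is an example. The name is justified by the next lemma.

\begin{lemma}[Negligible forms]\label{absorb}
Let $M$ and $M'$ be negligible.
\begin{enumerate}
\item[(i)] If $\Phi$ is biased, then so is $\Phi\,e(M)$.
\item[(ii)] The form $M+M'$ is negligible, and so is $M/q$ for any positive
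integer $q=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ and $b'$ be split functions witnessing the bias of $\Phi$ and of $e(M)$.
Multiplying the two sums together, we obtain
\[
\Big|\sum_{\mathbf t}\sum_{\mathbf x}\Phi(\mathbf x)\,
e(M(\mathbf x+\mathbf t))\,b(\mathbf x)\,b'(\mathbf x+\mathbf t)\Big|\gg p^{2s}.
\]
Only $O(p^s)$ values of $\mathbf t$ contribute, so for one of them the inner sum
has modulus $\gg p^s$. By multilinearity,
$e(M(\mathbf x+\mathbf t)-M(\mathbf x))$ is a split function of $\mathbf x$.
This proves (i), and the case $\Phi=e(M')$ shows that $M+M'$ is negligible. The
bias of $e(M/q)$ is witnessed by the split function
$1_{q\Z^r}(x_1)\,b'(x_1/q,x_2,\dots,x_s)$.
\end{proof}

For a permutation $\sigma$, write
$T^\sigma(x_1,\dots,x_s):=T(x_{\sigma(1)},\dots,x_{\sigma(s)})$.

\begin{lemma}[Approximate symmetry]\label{swap}
Let $s\in\{2,3\}$, let $E:\Z^r\to\C$ be $1$-bounded, and let $T$ be an
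$s$-linear form such that $E(x_1+\dots+x_s)e(-T(x_1,\dots,x_s))$ is biased. Then
$T-T^\sigma$ is negligible for every $\sigma$.
\end{lemma}

\begin{proof}
The notion of bias does not depend on the order of the variables, so every
$T^\sigma$ satisfies the same hypothesis. By Lemma \ref{absorb}(ii) and
telescoping, it is enough to treat the interchange of the first two variables.
We may assume that $E$ is supported on a tube, and that each factor of the split
witness is supported on a product of tubes.

Let $s=2$, so that $|\sum_{x,y}a(x)b(y)E(x+y)e(-T(x,y))|\gg p^2$.
Cauchy--Schwarz in $x$ gives
\[
\sum_{x,y,y'\in\Z^r}b(y)\overline{b(y')}\,E(x+y)\overline{E(x+y')}\,
e(-T(x,y-y'))\gg p^3.
\]
Substitute $x=w-y-y'$. Only $O(p)$ values of $w$ contribute, so for one of them
the sum over $y,y'$ has modulus $\gg p^2$. The factors $E(w-y')$ and
$\overline{E(w-y)}$ now depend on one variable each, and
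\[
-T(w-y-y',y-y')=T(y',y)-T(y,y')+T(y-w,y)-T(y'-w,y').
\]
The last two terms also depend on one variable each. Hence $T(y',y)-T(y,y')$ is
negligible.

Let $s=3$, and put $M(x,y,z):=T(x,y,z)-T(y,x,z)$. Write the split witness as
$b_1(y,z)b_2(x,z)b_3(x,y)$. Apply Cauchy--Schwarz in $(x,y)$, which removes
$b_3$ and introduces a second copy $z'$ of $z$. By the pigeonhole principle we
can fix $z'$ so that, for $\gg p$ values of $z$ in a tube, the function
\[
(x,y)\mapsto E(x+y+z)\overline{E(x+y+z')}\,e(-T(x,y,z-z'))
\]
is biased. For each such $z$, the case $s=2$ gives $1$-bounded functions
$a_z,a'_z$, supported on a fixed tube, with
\[
\operatorname{Re}\sum_{x,y}a_z(x)a'_z(y)\,e(M(x,y,z-z'))\gg p^2.
\]
Sum over these $z$. Since $a_z(x)a'_z(y)e(-M(x,y,z'))$ is a split function of
$(x,y,z)$, the form $M$ is negligible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Take $T$ from Proposition \ref{step3}, and put
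\[
S:=\frac1{s!}\sum_\sigma T^\sigma,\qquad P(m):=\frac1{s!}T(m,\dots,m).
\]
By Lemmas \ref{swap} and \ref{absorb}(ii), the form $T-S$ is negligible. By
Lemma \ref{absorb}(i), we may therefore replace $T$ by $S$ in the conclusion of
Proposition \ref{step3}. Now $P(x_1+\dots+x_s)-S(x_1,\dots,x_s)$ is a sum of
terms each omitting a variable. So there are a tube $K$ and a split function $b$
such that
\begin{equation}\label{integrated}
\Big|\sum_{x_1,\dots,x_s\in K}f(\pi(m))\,e(-P(m))\,b(x_1,\dots,x_s)\Big|\gg p^s,
\qquad\text{where } m:=x_1+\dots+x_s.
\end{equation}

It remains to return to $\Z$. Partition $K$ into $O(1)$ pieces, on each of which
$x-\pi(x)\xi$ lies in a cube of side $1/10$. By the pigeonhole principle,
\eqref{integrated} still holds with each $x_j$ restricted to a single piece
$K_j$. Then $m-\pi(m)\xi$ lies in a fixed cube of side $3/10$. Choose an
$O(1)$-Lipschitz function $\psi:\R^r\to[0,1]$ that equals $1$ on this cube and
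is supported on the concentric cube of side $1/2$. The theta sequence $\Theta$
defined by $\psi$, $\xi$ and $P$ satisfies $\Theta(\pi(m))=e(P(m))$ for all the
$m$ in question. Since $\pi$ is injective on each $K_j$, we may use
$n_j=\pi(x_j)$ as variables, and we obtain
\[
\Big|\sum_{n_1,\dots,n_s}(f\overline\Theta)(n_1+\dots+n_s)\,b'(n_1,\dots,n_s)\Big|
\gg p^s
\]
with $b'$ split and supported where all $|n_j|\ll p$. Regard this as a sum over
$(\Z/N'\Z)^s$, where $N'\ll p$ is at least $2^sN$ and large enough to prevent
wrap-around. Then (F1) gives $\|f\overline\Theta\|_{U^s[N]}\gg1$.
\end{proof}

\appendix

\section{Linearising approximate homomorphisms}\label{app-hom}

Here we prove Lemma \ref{linearise}, following the method of Ruzsa and Gowers
(see \cite[\S7]{Gow}).

Let $X_1,\dots,X_4\subseteq\Z_p^2$ be the graphs of $g_1|_H$, $g_2$, $-g_3$,
$-g_4$. The equation $a_1+a_2=a_3+a_4$ has $\gg p^3$ solutions with
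$a_j\in X_j$. By Fourier expansion and H\"older's inequality, this number is at
most $\prod_j\mathcal E_j^{1/4}$, where $\mathcal E_j\leq|X_j|^3\leq p^3$ counts
the solutions lying wholly in $X_j$. Hence $\mathcal E_1\gg p^3$, and (F2) gives
$X\subseteq X_1$ with $|X|\gg p$ and $|7X-6X|\ll p$.

Put $Y:=\{y:(0,y)\in6X-6X\}$. Since $X$ is a graph, its translates $X+(0,y)$,
$y\in Y$, are disjoint. They lie in $7X-6X$, so $|Y|=O(1)$. For each nonzero
$y\in Y$ choose $k_y$ with $\|k_yy/p\|_{\R/\Z}\geq1/3$. By the pigeonhole
principle, there is a dense set $B$ of first coordinates of points of $X$ on
which each $k_yg_1(x)/p$ stays in an arc of $\R/\Z$ of length $1/20$. For
elements of $B$ we then have
\begin{equation}\label{six}
\sum_{i=1}^6x_i\equiv\sum_{i=1}^6x'_i\quad\Longrightarrow\quad
\sum_{i=1}^6g_1(x_i)\equiv\sum_{i=1}^6g_1(x'_i).
\end{equation}
Indeed, the difference $y$ of the last two sums lies in $Y$, and if it were
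nonzero we would have $\|k_yy/p\|_{\R/\Z}\leq6/20<1/3$. In particular, $g_1$
respects all additive quadruples in $B$.

Take $\theta\in\Z^d$ from (F3), adjoining a coordinate so that $\theta_1=1$.
Each $v\in\Lambda_\theta$ then lies in $\theta x/p+\Z^d$ for a unique
$x\in\Z_p$. If $|v|\leq1/4$, then $x\equiv\alt b_j$ for some $b_j\in B$, and we
put $\mu(v):=\alt g_1(b_j)$. By \eqref{six}, $\mu$ is well defined, and
$\mu(v+v')=\mu(v)+\mu(v')$ whenever $v$, $v'$ and $v+v'$ all have length at most
$1/4$.

Let $v_1,\dots,v_d$ be a reduced basis of $\Lambda_\theta$, and let
$\lambda:\Lambda_\theta\to\Z_p$ be a homomorphism with $\lambda(v_i)=\mu(v_i)$
whenever $|v_i|\leq1/4$. Put $\rho:=1/(4dC_d)$. If
$v=\sum_in_iv_i\in\Lambda_\theta$ has $|v|\leq\rho$, then
$\sum_i|n_i||v_i|\leq1/4$, because $n_i=v\cdot v_i^*$. So $v$ can be reached
from $0$ by steps $\pm v_i$ of total length at most $1/4$, and it follows that
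$\mu(v)=\lambda(v)$.

Finally, choose a dense set $H'\subseteq B$ on which the points $\{\theta x/p\}$
are within $\rho$ of one another, and fix $x_0\in H'$. For $x\in H'$ we have
\[
g_1(x)-g_1(x_0)=\mu\big(\{\theta x/p\}-\{\theta x_0/p\}\big)
=\lambda(\{\theta x/p\})-\lambda(\{\theta x_0/p\}),
\]
so $g_1$ agrees on $H'$ with a bracket-linear function. \qed

\section{Theta sequences are nilsequences}\label{app-nil}

Here we prove Proposition \ref{theta-nil}. Let $\Theta$ be defined by $\psi$,
$\xi$ and $P$. Reducing the coefficients of $P$ modulo $1$ does not change
$\Theta$, so we assume that they lie in $[0,1)$.

Let $G$ be the group of pairs $(t,q)$, where $t\in\R^r$ and $q$ is a real
polynomial on $\R^r$ of degree at most $2$, with the law
\[
(t,q)(t',q'):=\big(t+t',\ q(\cdot+t')+q'\big).
\]
We use as coordinates the entries of $t$, followed by the coefficients of $q$ in
order of decreasing degree. The points with integer coordinates form a discrete
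subgroup $\Gamma$. It is cocompact, since every coset $g\Gamma$ contains a point
with all coordinates in $[0,1)$. Put
\[
G_{(2)}:=\{(0,q):\deg q\leq1\},\qquad G_{(3)}:=\{(0,q):q\text{ constant}\}.
\]
Taking a difference of a polynomial lowers its degree, so $[G,G]\subseteq
G_{(2)}$ and $[G,G_{(2)}]\subseteq G_{(3)}$. Also $G_{(2)}$ is abelian and
$G_{(3)}$ is central. We therefore have a rational filtration of degree $3$, and
our coordinates are Mal'cev coordinates adapted to it. All of these data depend
only on $r=O(1)$.

Now define
\[
F\big((t,q)\Gamma\big):=\sum_{m\in\Z^r}\psi(m+t)\,e\big(P(m+t)+q(m)\big).
\]
Multiplying $(t,q)$ on the right by $(t',q')\in\Gamma$ shifts the index $m$ by
$t'$ and changes the phases by integers, so $F$ is well defined. It is
$1$-bounded because at most one term is nonzero. When the coordinates of $(t,q)$
are $O(1)$, only terms with $|m|=O(1)$ contribute, and each of these is an
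$O(1)$-Lipschitz function of the coordinates. On such a region, distance in
coordinates is comparable to the metric on $G$ \cite[Lemma A.4]{GTnil}. Hence
$F$ has Lipschitz norm $O(1)$ on $G/\Gamma$.

Finally, let $a:=(-\xi,\ P-P(\cdot-\xi))$, which lies in $G$ because
$\deg P\leq3$. The group law gives $a^n=(-n\xi,\ P-P(\cdot-n\xi))$, and so
\[
F(a^n\Gamma)=\sum_{m\in\Z^r}\psi(m-n\xi)\,e(P(m))=\Theta(n).
\]
This proves Proposition \ref{theta-nil}, and completes the proof of Theorem
\ref{main}. \qed

\end{document}
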